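\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mrp}{\operatorname{mr}_+^{\R}}
\newcommand{\hmrp}{\operatorname{mr}_+^{\C}}
\newcommand{\fmrp}{\operatorname{mr}_+^{\F}}
\newcommand{\hMp}{\operatorname{M}_+^{\C}}
\newcommand{\ZFS}{\operatorname{Z}}
\newcommand{\Zp}{\operatorname{Z}_+}
\newcommand{\OS}{\operatorname{OS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Short proofs for zero forcing parameters\\ and positive semidefinite minimum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short, self-contained proofs are given for the three main results of the paper
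\emph{Zero forcing parameters and minimum rank problems} by Barioli et al.
Every nonisolated vertex is shown to be omitted by some minimum zero forcing
set, by modifying one list of forces once. The identity $\Zp(G)+\OS(G)=|G|$ is
obtained from a single equivalence. The complement of the $3$-wheel with $4$
hubs is shown, without elimination of variables, to have positive semidefinite
minimum rank $3$ over $\C$ and $4$ over $\R$. A graph of order ten for which
these two ranks differ is also presented.
\end{abstract}

\section{Introduction}\label{sintro}

A \emph{minimum rank problem} asks how small the rank of a matrix can be when a
graph prescribes which off-diagonal entries are nonzero. Zero forcing was
brought to this subject in \cite{AIM} as a combinatorial way to bound nullity.
Barioli, Barrett, Fallat, Hall, Hogben, Shader, van den Driessche and van der
Holst \cite{B} developed the method and adapted it to positive semidefinite
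matrices. Their paper announces three results and does not single out one as
the main theorem, so all three are proved here.

A \emph{graph} $G=(V,E)$ is finite and simple. Its order is $|G|$, its
complement is $\overline G$, and the subgraph induced by $W\subseteq V$ is
$G[W]$. The set $N[v]$ consists of $v$ and its neighbors. A Hermitian matrix
$A=[a_{uv}]$ is \emph{described by} $G$ if, for $u\ne v$, $a_{uv}\neq0$ exactly
when $\{u,v\}\in E$. For $\F=\R$ or $\C$, let $\fmrp(G)$ be the least rank of a
positive semidefinite matrix over $\F$ described by $G$, and let
$\hMp(G)=|G|-\hmrp(G)$.

Suppose each vertex is black or white. Under the \emph{color change rule}, a
black vertex $u$ whose only white neighbor is $w$ may turn $w$ black; this is
the \emph{force} $u\to w$. A set $Z$ is a \emph{zero forcing set} if, when
exactly $Z$ is black at the start, some list of forces turns every vertex
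black. The least size of such a set is $\ZFS(G)$. Under the \emph{positive
semidefinite color change rule}, a black vertex $u$ may force $w$ whenever $w$
is its only neighbor in some component of the subgraph induced by the white
vertices. This rule defines \emph{positive semidefinite zero forcing sets} and
the number $\Zp(G)$ in the same way.

A sequence $(v_1,\dots,v_m)$ of distinct vertices is an \emph{OS-set} \cite{OS}
if, for each $k$,
\begin{equation}\label{eqOS}
\text{some vertex outside $\{v_1,\dots,v_k\}$ has $v_k$ as its only neighbor
in $C_k$,}
\end{equation}
where $C_k$ is the component of $G[\{v_1,\dots,v_k\}]$ containing $v_k$. The
greatest length of an OS-set is $\OS(G)$.

The \emph{$3$-wheel with $4$ hubs}, $H_4(3)$, consists of a cycle with
consecutive vertices $c_m$ ($m\in\ZZ_{12}$) and four pairwise nonadjacent hubs
$h_r$ ($r\in\ZZ_4$), where $h_r$ is adjacent to $c_m$ exactly when
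$m\equiv r\pmod 4$.

\begin{thm}\label{main}
{\rm\cite[Theorem 2.9, Theorem 3.6, Example 4.1]{B}}
\begin{enumerate}
\item[\rm(a)] In a connected graph of order at least two, each vertex is
omitted by some minimum zero forcing set.
\item[\rm(b)] In any graph $G$, a set $X$ is a positive semidefinite zero
forcing set if and only if $V\setminus X$ can be ordered to form an OS-set.
Hence $\Zp(G)+\OS(G)=|G|$.
\item[\rm(c)] $\hmrp(\overline{H_4(3)})=3$ and $\mrp(\overline{H_4(3)})=4$.
\end{enumerate}
\end{thm}

Parts (a), (b) and (c) are proved in Sections \ref{sZ}, \ref{sPSD} and
\ref{sRC}. Each section says what is kept from earlier arguments and what is
removed. For (a) and (b) the underlying ideas are those of \cite{B}, and the
gain is that fewer steps are needed. For (c) the argument is a different one.
No proof below depends on a cited result.

\section{Omitting a vertex from a zero forcing set}\label{sZ}

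In this section we prove Theorem \ref{main}(a), which is called the Exclusion
Theorem in \cite{GHH}. The proof in \cite{B} introduces forcing chains and shows
that they can be reversed. It uses this to show that every vertex of a minimum
zero forcing set has a neighbor outside the set. It then argues by
contradiction, with two further appeals to reversal followed by an exchange of
vertices.

Reversal and exchange are both taken from \cite{B}, but only one of them has to
be applied, and only once. Forcing chains, the lemma on neighbors and
minimality are not needed. Bre\v{s}ar and Dravec \cite[Proposition 1]{BD} give
a related short argument for Grundy dominating sequences. There a vertex may be
its own witness, which has no counterpart under the color change rule.

\begin{thm}\label{exclude}
Let $Z$ be a zero forcing set of $G$, and let $v\in Z$ have a neighbor. Then
$G$ has a zero forcing set $Z'$ with $v\notin Z'$ and $|Z'|\le|Z|$.
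\end{thm}

\begin{proof}
Let $u_1\to w_1,\dots,u_m\to w_m$ be a list of forces that colors $G$ from $Z$,
so $m=|G|-|Z|$.

\emph{Suppose $v$ is one of the $u_j$.} For $i<j$, the $i$th force leaves
$N[u_i]$ black and $w_j$ white, so $u_i\notin N[w_j]$. Hence the $u_j$ are
distinct, and $w_j$ can force $u_j$ when the white vertices are exactly
$u_1,\dots,u_j$. Taking $j=m,\dots,1$ shows that
$Z'=V\setminus\{u_1,\dots,u_m\}$ is as required.

\emph{Suppose $v$ is none of the $u_j$.} Attempt the same forces starting from
$Z\setminus\{v\}$. If all succeed, then $v$ is the only white vertex and a
neighbor forces it, so take $Z'=Z\setminus\{v\}$. If $u_k\to w_k$ is the first
to fail, then $u_k$ is black and its white neighbors are exactly $v$ and $w_k$.
Take $Z'=(Z\setminus\{v\})\cup\{w_k\}$. From $Z'$, the first $k-1$ forces
followed by $u_k\to v$ produce the same coloring as the first $k$ forces did
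from $Z$, and the remaining forces finish.
\end{proof}

Applying Theorem \ref{exclude} to a minimum zero forcing set proves Theorem
\ref{main}(a). Since zero forcing sets are nonempty, we also recover the
following.

\begin{cor}{\rm\cite[Corollary 2.7]{B}}
A connected graph of order at least two has at least two minimum zero forcing
sets.
\end{cor}

\section{Positive semidefinite forcing and ordered sets}\label{sPSD}

In this section we prove Theorem \ref{main}(b) and the bound on nullity that
motivates it. Mitchell, Narayan and Zimmer \cite{MNZ} related forcing to
OS-sets by proving $|G|-\ZFS(G)\le\OS(G)$. Their method was extended in
\cite{B}, where the two directions of (b) are proved separately, one by a
construction and one by an induction. An analogue for $\ZFS(G)$ and Z-Grundy
domination appears in \cite{Grundy}. We use the same correspondence as
\cite{B}. When it is stated for sequences, with each coloring described by its
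white vertices, both directions are one step.

\begin{thm}\label{dual}
A sequence $(v_1,\dots,v_m)$ of distinct vertices is an OS-set if and only if,
starting with exactly these vertices white, the positive semidefinite color
change rule can force $v_m,\dots,v_1$ in that order.
\end{thm}

\begin{proof}
When the turn of $v_k$ comes, the white vertices are $v_1,\dots,v_k$, and the
white component containing $v_k$ is $C_k$. So $v_k$ can be forced at its turn
if and only if some vertex outside $\{v_1,\dots,v_k\}$ has $v_k$ as its only
neighbor in $C_k$. This is condition (\ref{eqOS}).
\end{proof}

A set $X$ is a positive semidefinite zero forcing set exactly when the vertices
of $V\setminus X$ can be forced in some order. By Theorem \ref{dual}, this
happens exactly when $V\setminus X$ can be ordered to form an OS-set.
Minimizing $|X|$ maximizes $|V\setminus X|$, and Theorem \ref{main}(b) follows.

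The next bound is proved in \cite{B} with a block decomposition and the column
inclusion property. It is enough to evaluate the quadratic form on one
component of a null vector, a device familiar from work on the Colin de
Verdi\`ere parameter \cite{vdH}.

\begin{thm}{\rm\cite[Theorem 3.5]{B}}
Every graph $G$ satisfies $\hMp(G)\le\Zp(G)$.
\end{thm}

\begin{proof}
Let $A$ be positive semidefinite and described by $G$, and let $x\in\ker A$
vanish on the black vertices. Suppose $u$ can force $w$, and let $y$ agree with
$x$ on the white component containing $w$ and be zero elsewhere. No edge joins
two white components, so $y^*Ay=y^*Ax=0$, and therefore $Ay=0$. Entry $u$ of
this equation reads $a_{uw}x_w=0$, so $x_w=0$. Thus a null vector that vanishes
on a positive semidefinite zero forcing set $X$ is zero, and
$\dim\ker A\le|X|$.
\end{proof}

\section{Dependence of positive semidefinite minimum rank on the field}
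\label{sRC}

In this section we prove Theorem \ref{main}(c) and then give a smaller example.
In \cite{B}, a cited theorem and its Hermitian variant reduce (c) to the minimum
rank of an $8\times8$ zero-nonzero pattern. More than twenty substitutions,
reported as the outcome of a computation, then lead to a quadratic equation.
Here we work directly with vectors.

\begin{defn}
A \emph{realization} of a graph $H$ in a $d$-dimensional inner product space
over $\F$ assigns a vector to each vertex so that two distinct vertices receive
orthogonal vectors exactly when they are adjacent in $H$.
\end{defn}

The positive semidefinite matrices of rank at most $d$ are the Gram matrices of
vectors in such a space. Thus $\fmrp(\overline H)$ is the least dimension of a
realization of $H$ over $\F$. We use the same symbol for a vertex and its
vector. In the graphs below each vertex is nonadjacent to some other vertex, so
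all the vectors are nonzero. Each may be multiplied by a nonzero scalar.

The graph $H_4(3)$ is the incidence graph of the M\"obius--Kantor
configuration, which is classically known to exist in the complex plane but not
in the real plane (see \cite{Cox}). The real lower bound below is a vector form
of the classical technique of composing two perspectivities. The two
constructions also use standard devices: cyclic symmetry, as in \cite{DM}, and
the moment curve, as in \cite{AFR}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
\emph{There is a realization of complex dimension three.} Let
$\omega=-(1+i\sqrt3)/2$, a primitive cube root of unity. Give $\C^3$ the inner
product
$\ip xy=x_1\overline{y_1}+\sqrt3\,x_2\overline{y_2}+2x_3\overline{y_3}$, and
put
\[
c_m=(1,\,i^m,\,\omega^m),\qquad h_r=(\sqrt3,\,-i^r,\,0).
\]
Then
\[
\ip{h_r}{h_s}=3+\sqrt3\,i^{r-s},\quad
\ip{c_m}{h_r}=\sqrt3\,(1-i^{m-r}),\quad
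\ip{c_{m+t}}{c_m}=1+\sqrt3\,i^t+2\omega^t.
\]
The first is never zero, and the second is zero exactly when
$m\equiv r\pmod4$. The third is nonzero for even $t$, because
$|1\pm\sqrt3|\ne2$. For $t\equiv\pm1\pmod4$ it equals
$2(\omega^t-\omega^{\pm1})$, with matching signs. So it is zero exactly when
$t\equiv\pm1\pmod{12}$.

\smallskip
\emph{There is none of smaller dimension.} The vectors $c_0,c_2$ are
independent, since $c_3$ is orthogonal to just one of them, and both are
orthogonal to $c_1$.

\smallskip
\emph{There is none in $\R^3$.} Suppose there is. For $j\in\ZZ_3$ put
$x_j=c_{4j}$ and $y_j=c_{4j+2}$, so that $x_j\perp h_0$ and $y_j\perp h_2$.
Rescale $x_j,y_j,h_1,h_3$ so that
\[
\ip{x_j}{h_2}=\ip{y_j}{h_0}=\ip{h_1}{h_0}=\ip{h_3}{h_0}=1.
\]
Then $x_j,y_j$ is a basis of the plane $c_{4j+1}^\perp$, which contains $h_1$,
and $x_{j+1},y_j$ is a basis of the plane $c_{4j+3}^\perp$, which contains
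$h_3$. In either basis the coordinates of a vector are its inner products with
$h_2$ and $h_0$. Hence
\[
h_1=\alpha x_j+y_j,\qquad h_3=\beta x_{j+1}+y_j,
\]
where $\alpha=\ip{h_1}{h_2}$ and $\beta=\ip{h_3}{h_2}\ne0$. Thus
$\beta x_{j+1}-\alpha x_j$ does not depend on $j$, so the differences
$d_j=x_{j+1}-x_j$ satisfy $d_{j+1}=\lambda d_j$ with $\lambda=\alpha/\beta$.
Therefore
\[
0=d_0+d_1+d_2=(1+\lambda+\lambda^2)\,d_0 .
\]
Since $\lambda$ is real, $d_0=0$, that is, $c_4=c_0$. But $c_1$ is orthogonal
to $c_0$ and not to $c_4$.

\smallskip
\emph{There is one in $\R^4$.} The graph is $3$-regular and bipartite; one part
$U$ consists of the $c_m$ with $m$ even and the $h_r$ with $r$ odd. Choose
distinct negative numbers $t_u$ for $u\in U$, and assign $(1,t_u,t_u^2,t_u^3)$
to $u$. To $w\notin U$ assign the coefficient vector, constant term first, of
the cubic $f_w(t)=\prod(t-t_u)$, where $u$ runs over the neighbors of $w$.
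These coefficients are positive, and so is each product $t_ut_{u'}$, so inner
products within either part are positive. For $u\in U$ and $w\notin U$,
$\ip uw=f_w(t_u)$ is zero exactly when $u$ and $w$ are adjacent.
\end{proof}

Other graphs realizable in $\C^3$ but not in $\R^3$ have been found in quantum
logic by Harding and Salinas Schmeis \cite{HS}, Svozil \cite{Sv}, and Navara and
Svozil \cite{NS}. The examples in \cite{NS} have orders $20$ and $21$, with the
added property that every edge lies in a triangle, and \cite{Sv} locates a real
obstruction on $13$ vertices. Ten vertices suffice to separate $\hmrp$ from
$\mrp$. The obstruction below is the concurrence of the altitudes of a
spherical triangle; the link between altitudes and the Jacobi identity is well
known (see Arnold \cite{Ar}).

\begin{ex}
Let $P$ have vertices $p_j,q_j,r_j$ ($j\in\ZZ_3$) and $s$, with edges $p_jq_l$
($j\ne l$), $r_jp_j$, $r_jq_j$, $sr_1$ and $sr_2$. This is the Petersen graph
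with the edge $sr_0$ deleted. We show that
$\hmrp(\overline P)\le3<\mrp(\overline P)$.

Suppose $P$ is realized in $\R^3$. The pairs $p_1,p_2$ and $p_0,q_0$ are
independent, since $q_1$ is orthogonal to just one vector of each pair. So
$q_0$ is a nonzero multiple of $p_1\times p_2$, and $r_0$ is a nonzero multiple
of $p_0\times(p_1\times p_2)$. The same holds with the indices shifted, so we
may take $r_j=p_j\times(p_{j+1}\times p_{j+2})$. The Jacobi identity gives
$r_0+r_1+r_2=0$. Hence $s\perp r_0$, a contradiction.

In $\C^3$, with $\ip xy=\sum x_k\overline{y_k}$, take
\[
p_0=(1,i,0),\quad q_0=(1,-1,i),\quad r_0=(1,-i,1-i),\quad s=(2-i,-2-i,i),
\]
and increase an index by applying the isometry
$(z_1,z_2,z_3)\mapsto(z_3,z_1,z_2)$. By this symmetry, the following values of
$\ip{\text{row}}{\text{column}}$ account for all pairs of distinct vertices.
{\small
\[
\setlength{\arraycolsep}{2pt}
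\begin{array}{c|ccccccccc}
 &p_0&p_1&p_2&q_0&q_1&q_2&r_0&r_1&r_2\\ \hline
p_0&2&i&-i&1-i&0&0&0&1+2i&-1+2i\\
q_0&1+i&0&0&3&-1-2i&-1+2i&0&-1+i&-1+i\\
r_0&0&-1-2i&1-2i&0&-1-i&-1-i&4&2+i&2-i\\
s&1+i&-1-i&-1-i&5&-3-4i&-3+4i&2-2i&0&0
\end{array}
\]}%
The zeros occur exactly at the edges of $P$.
\end{ex}

\end{document}
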